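\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{convention}[thm]{Convention}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Prism}{\triangle}
\newcommand{\ok}{\mathcal O_K}
\newcommand{\oc}{\mathcal O_C}
\newcommand{\Obar}{\overline{\mathcal O}_{\Prism}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
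\newcommand{\ainf}{\mathbf A_{\mathrm{inf}}}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\RG}{\mathrm R\Gamma}

\begin{document}
\title{Hodge--Tate prismatic crystals over arbitrary $p$-adic valuation fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F30, 11S25}

\begin{abstract}
Let $K$ be any field of mixed characteristic that is complete for a valuation of rank one. We prove that rational Hodge--Tate crystals on the absolute prismatic site of $\ok$ are equivalent to nearly Hodge--Tate representations of $G_K$, and that both sides have the same cohomology. The valuation need not be discrete and the residue field need not be perfect. The log-prismatic analogue holds for every discretely valued $K$. We also prove an integral correspondence for small objects, with the optimal bound on smallness.
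\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $K$ be a field of characteristic $0$, complete for a rank one valuation $v$ with $v(p)=1$. Let $C$ be the completion of an algebraic closure, and let $G_K$ be the absolute Galois group. A \emph{Hodge--Tate crystal} on $\ok$ is a vector bundle over the sheaf $\Obar=\mathcal O_\Prism/\mathcal I_\Prism$ on the absolute prismatic site of \cite{BS22}. A \emph{rational} Hodge--Tate crystal is a vector bundle over $\Obar[1/p]$. Its value on the Fontaine prism $(\ainf,(\xi))$ is an object of $\Rep_{G_K}(C)$, the category of finite dimensional continuous semilinear representations.

Call $K$ a \emph{$p$-adic field} if $v$ is discrete and the residue field is perfect. For such fields, Gao, Min and Wang \cite[Thm.~1.5]{GMW} determined which representations arise in this way. They are those with Sen weights in $\Z+\mathfrak D^{-1}\fm_C$, where $\mathfrak D$ is the absolute different. On the log-prismatic site the range becomes $\Z+(\pi\mathfrak D)^{-1}\fm_C$, for a uniformizer $\pi$. In both cases prismatic cohomology agrees with Galois cohomology.

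We remove both hypotheses on $K$. Our theorem applies, for example, to the completed residue field at any rank one point of a rigid analytic variety, and to the completion of any algebraic extension of $\Q_p$. Such a field may have no uniformizer, and so the Breuil--Kisin prism used in \cite{GMW} is not available.

\begin{convention}
Let $\ast\in\{\emptyset,\log\}$. \emph{We allow $\ast=\log$ only when $v$ is discrete}, with arbitrary residue field. The log structure is then generated by a uniformizer $\pi$, and the log-prismatic site is the strict one used in \cite{DL23,GMW}, built from the log prisms of \cite{Kos21}. In that case $K_\infty$ is the completion of $\bigcup_nK(\pi^{1/p^n})$, for a compatible system of roots. Throughout, $\rho=\zeta_p-1$.
\end{convention}

\subsection{Hodge--Tate crystals and nearly Hodge--Tate representations}
We first describe the object that replaces the different.

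\begin{notation}
The $\oc$-module $T_p\Omega_{\oc/\Z_p}$ is free of rank one. Put
\[
\omega_K=\mathrm{Hom}_{\oc}\bigl(T_p\Omega_{\oc/\Z_p},\,T_p\Omega_{\oc/\ok}\bigr),\qquad V_K=\omega_K[1/p],
\]
and let $e\in\omega_K$ be the natural map. The Banach space $V_K$ may have infinite dimension. If $v$ is discrete, put $\omega_K^{\log}=\omega_K+\pi^{-1}\ker(\omega_K\to\omega_{K_\infty})$.
\end{notation}

In Construction \ref{cons:sen} we attach to each $W\in\Rep_{G_K}(C)$ a \emph{Sen operator}
$\Theta_W\in\mathrm{End}_C(W)\otimes_CV_K$.
It is triangular in a suitable basis of $W$. Its diagonal entries, which lie in $V_K$, are called the \emph{Sen weights} of $W$.

\begin{defn}
We call $W$ \emph{$\ast$-nearly Hodge--Tate} if its Sen weights lie in $\Z e+\fm_C\,\omega_K^\ast$. Such representations form a full subcategory $\Rep^{\ast\text{-nHT}}_{G_K}(C)$.
\end{defn}

\begin{thm}\label{thm:main}
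Let $K$ be any complete rank one valuation field over $\Q_p$.
\begin{enumerate}
\item Evaluation on the Fontaine (log) prism is a tensor equivalence
\[
\Vect\bigl((\ok)_{\Prism,\ast},\Obar[1/p]\bigr)\simeq\Rep^{\ast\text{-}\mathrm{nHT}}_{G_K}(C).
\]
Both it and its quasi-inverse are exact.
\item If $\mathbb M$ corresponds to $W$, then the natural map
$\RG((\ok)_{\Prism,\ast},\mathbb M)\to\RG(G_K,W)$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item For a $p$-adic field, $\omega_K=\mathfrak D^{-1}\oc e$ and $\omega_K^{\log}=(\pi\mathfrak D)^{-1}\oc e$, and $\Theta_W$ is the classical Sen operator multiplied by $e$. See Lemmas \ref{lem:cot} and \ref{lem:sen}. So we recover the classification and the cohomology comparison of \cite[Thm.~1.5]{GMW}.
\item If $e\ne0$, every Sen weight is a multiple of $e$, and the norm of $e$ plays the role of $|\mathfrak D|$. If $e=0$, for instance when $K\supset\Q_p(\mu_{p^\infty})$, then $\Theta_W$ is a Higgs field. The condition then says that its eigenvalues have norm less than $1$.
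\end{enumerate}
\end{rem}

\subsection{Integral crystals and small representations}
Let $\Rep_{G_K}(\oc)$ be the category of continuous semilinear representations on finite free $\oc$-modules. We call a representation \emph{trivial modulo an ideal $\mathfrak a\subset\oc$} if, in some basis, $G_K$ acts through matrices congruent to $1$ modulo $\mathfrak a$.

\begin{thm}\label{thm:int}
The functor $\Vect((\ok)_\Prism,\Obar)\to\Rep_{G_K}(\oc)$ is fully faithful.
\begin{enumerate}
\item Its image contains every representation that is trivial modulo $\rho\,\fm_K\fm_C$.
\item Suppose that $v$ is not discrete. Then the functor restricts to an equivalence
\[
\{\text{crystals trivial modulo some }c\in\fm_K\}\simeq\{\text{representations trivial modulo }\rho\,\fm_C\}.
\]
Moreover, $W\in\Rep_{G_K}(C)$ is nearly Hodge--Tate if and only if it is trivial modulo $\rho\,\fm_C$.
\end{enumerate}
\end{thm}

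The bound is optimal. Example \ref{ex:sharp} shows that the factor $\fm_C$ cannot be dropped from (1), for discrete or for non-discrete valuations.

\begin{rem}
Two questions are not settled here. We do not describe the whole essential image of the integral functor. We also do not treat log structures when $v$ is not discrete.
\end{rem}

\subsection{Frobenius descent and Sen theory}
We outline the proof. Let $A$ be the reduction modulo $\mathcal I_\Prism$ of the self-product of the Fontaine prism. A representation comes from a crystal exactly when it becomes trivial over $A$. So we need to control the Galois cohomology of $A$.

Galois cochains are almost the perfection of the \v Cech nerve of the Fontaine prism. We pass to the perfection one Frobenius step at a time, and show that the $m$-th step changes cohomology by a d\'ecalage along an element of valuation $p^{-m}$. These valuations add up to $v(\rho)$, which explains the bound in Theorem \ref{thm:int}.

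It follows that every $W$ comes from a crystal over some finite extension $L/K$. The groupoid defined by the self-product is transitive, and its isotropy group is a divided power group with cotangent space $\omega_L$. The derivative of the action of this group is $\Theta_W$. The crystal descends from $L$ to $K$ exactly when the action extends to the larger group attached to $\omega_K^\ast$. This is a convergence condition on an explicit series, and it is equivalent to the condition on weights.

\subsection{Discussion of the literature}
\begin{rem}
For $p$-adic fields and $\ast=\emptyset$, Theorem \ref{thm:main} was proved independently in \cite{AHLB1}, using the Hodge--Tate stack of \cite{BLa,BLb}. Our ring $A$ is an analogue of the period ring $B_{\mathrm{en}}$ of \cite{AHLB1}, and our isotropy group generalizes the group in \cite[Ex.~9.6]{BLb}. Smooth and semistable formal schemes over $p$-adic fields are treated in \cite{GMWRH}, which also surveys the earlier work in that direction.

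Sen operators for imperfect residue fields go back to Brinon \cite{Bri}; see \cite{He22} for a canonical formulation. For non-discrete valuations, He \cite{He25} computed the cohomology of Tate twists of $C$ over two large classes of fields. The appendix of \cite{He25}, due to Bhatt, uses prismatic Frobenius descent over a perfectoid base.
\end{rem}

\begin{rem}
D\'ecalage along $\rho$ comes from \cite{BMS1}, and its relation to Frobenius and the Nygaard filtration from \cite[\S15]{BS22}. We use that argument with coefficients and without a base prism. Small representations were introduced by Faltings \cite{Fal}; for integral correspondences over a perfectoid base see \cite{MT,MW}. The number $v(\rho)$ is also Le Borgne's optimal Ax--Sen--Tate constant for $p$-adic fields \cite{LeB}.

Our argument needs two consequences of $F$-smoothness in the sense of Bhatt--Mathew \cite{BM}. This property is established for discrete valuation rings in \cite{BM} and for valuation rings over a perfectoid base in \cite{Bou}, and it is stated as a conjecture for all valuation rings in \cite{BK}. We include a proof of what we need.
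\end{rem}

\subsection{Structure of the paper}
In \S\ref{sec:strat} we describe the \v Cech nerve of the Fontaine (log) prism. In \S\ref{sec:frob} we estimate the Galois cohomology of $A$, and in \S\ref{sec:small} we apply this to small representations. In \S\ref{sec:sen} we construct the Sen operator and prove both theorems. The technical input on the Nygaard filtration, stated in \S\ref{sec:frob}, is proved in \S\ref{sec:nyg}.

\section{Cosimplicial Fontaine prisms and stratifications}\label{sec:strat}

This section describes crystals as representations of a transitive groupoid and computes its isotropy group.

\begin{convention}
Write $R=\ok$, $G=G_K$ and $\omega=\omega_K$. A subscript $L$ means that $K$ is replaced by a closed subfield $L$ with $K\subset L\subset C$. Divided powers, exterior powers and $\ho$ are $p$-completed, or $(p,I)$-completed over a prism. Flatness of complete modules is meant in the completed sense. Over $R$ or $\oc$ it is the same as being torsion-free. For a flat $\oc$-module $T$, we give $T[1/p]$ the norm $\|x\|=\inf\{|c|:x\in cT\}$.

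We write $\Tot$ for the complex attached to a cosimplicial module, and $H^n$ for its cohomology. Let $\theta:\ainf\to\oc$ be Fontaine's map, and let $\xi=\sum_{i<p}[\epsilon]^{i/p}$ with $\epsilon=(1,\zeta_p,\dots)$.
\end{convention}

\subsection{The self-products}
\begin{lem}\label{lem:cot}
The ring $R$ is quasisyntomic, and $R\to\oc$ is a quasisyntomic cover with $\widehat L_{\oc/R}=T_p\Omega_{\oc/R}[1]$. If $L/K$ is finite, then $\omega\to\omega_L$ is injective with cokernel killed by a power of $p$, so $V_K=V_L$. If $K$ is a $p$-adic field, then $\omega=\mathfrak D^{-1}\oc e$ and $\omega^{\log}=\pi^{-1}\omega$.
\end{lem}
\begin{proof}
By \cite[Thm.~6.5.8]{GR}, the cotangent complex of an extension of valuation rings has homology only in degrees $0$ and $1$, and $H_1$ is torsion-free. In characteristic $0$, $H_1$ vanishes generically, so it is zero. Modules over a valuation ring have Tor-dimension at most one, and $\Omega_{\oc/R}$ is $p$-divisible. This gives the first sentence.

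For $L/K$ finite, the transitivity triangle shows that $\omega\to\omega_L$ is injective with cokernel $\Omega_{\mathcal O_L/R}\otimes\oc$, up to a twist. This is killed by a power of $p$, because $p^N\mathcal O_L\subset R[x]$ for some primitive element $x\in\mathcal O_L$ and some $N$. For a $p$-adic field, the triangle for $W(k)\to R\to\oc$ gives $\omega/\oc e\simeq\oc/\mathfrak D$, and $\omega$ is torsion-free. Finally $K_\infty$ is then perfectoid, so $\omega_{K_\infty}=0$.
\end{proof}

\begin{notation}\label{nota:nerve}
Let $R^n$ be the completed tensor product over $R$ of $n+1$ copies of $\oc$. We call these copies the \emph{vertices} $0,\dots,n$. The ring $R^n$ is quasiregular semiperfectoid and $p$-torsion-free. Let $(\fA^n,I)$ be its initial prism. Put $A^n=\fA^n/I$ and $A^n\{j\}=(I/I^2)^{\otimes j}$. We use the following facts from \cite[\S7 and Thm.~12.2]{BS22}.
\begin{enumerate}
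\item[(a)] The Fontaine prism covers the final object of the topos, and $\fA^\bullet$ is its \v Cech nerve. Each $\fA^n$ is flat over $\ainf$ through any vertex.
\item[(b)] Relative to vertex $0$, the ring $A^n$ has a multiplicative conjugate filtration $\Fil_j$, exhaustive after completion, with $\gr_j=\Gamma^j(\widehat L_{R^n/\oc}[-1]\{-1\})$. In particular $A^n$ is faithfully flat over $\Fil_0=R^n$.
\item[(c)] Let $N^j=\varphi^{-1}(I^j)\subset\fA^n$ be the Nygaard filtration, and let $\cN^j=N^j/N^{j+1}$. Then $\varphi$ identifies $\cN^j$ with $\Fil_jA^n\{j\}$. In particular $\fA^n/N^1=R^n$.
\end{enumerate}
Put $S=R^1$ and $A=A^1$. Let $s,t:\oc\to A$ be the vertices $0$ and $1$, and let $\sigma:A\to\oc$ be the degeneracy. The same letters denote the corresponding maps of prisms. We let $G$ act on $A$ through vertex $1$, so that $gs=s$ and $gt=tg$.
\end{notation}

When $v$ is discrete, the Fontaine log prism has the chart $1\mapsto u=[\pi^\flat]$. We write $T\{X\}$ for the completed divided power polynomial ring over $T$.

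\begin{lem}\label{lem:log}
Suppose that $v$ is discrete, and let $X=(t(u)-s(u))/s(\xi)\in A$. The Fontaine log prism covers the final object and has self-products. The ring $A$ is faithfully flat over $S\{X\}$, and the self-product of the Fontaine log prism reduces modulo $I$ to
\[
A^{\log}=A\ho_{S\{X\}}S\{X/\pi\}.
\]
In particular $A^{\log}$ is faithfully flat over $S$, and $A[1/p]$ has dense image in $A^{\log}[1/p]$.
\end{lem}
\begin{proof}
Let $(B,J)$ be an object of the log site, with log structure $\alpha:M\to B$. Locally, the lifts of $\pi$ to $M$ form a torsor under $1+J$. Choose one, say $m_0$. Form $B[Y]\{(Y-1)/J\}^\wedge_\delta$, with $\delta(Y)$ defined by the equation $\delta_{\log}(Ym_0)=0$. This is a cover of $B$ by \cite[Prop.~3.13]{BS22}. So we may assume that there is a lift $m$ with $\delta_{\log}(m)=0$. Put $b=\alpha(m)$ and
\[
D=B[Z]\{(Z-b)/J\}_\delta^\wedge,\qquad D^{\log}=B[Y]\{(Y-1)/J\}_\delta^\wedge,\qquad\delta(Z)=\delta(Y)=0.
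\]
Map $D$ to $D^{\log}$ by $Z\mapsto bY$. Both are faithfully flat over $B$.

Let $E$ be the coproduct of $B$ and $\ainf$ in the ordinary prismatic site. Since $\mathcal O_{K_\infty}$ is the completion of $R[Z^{1/p^\infty}]/(Z-\pi)$, the prism $D'=D[Z^{1/p^\infty}]^\wedge$ is initial among prisms over $B$ whose reduction receives an $R$-algebra map from $\mathcal O_{K_\infty}$. Hence $E$ is the prismatic cohomology of $\oc\ho_{\mathcal O_{K_\infty}}D'/J$ relative to $D'$. By Lemma \ref{lem:cot} for $K_\infty$ and the Hodge--Tate comparison, $E/J$ is faithfully flat over $\oc\ho_{\mathcal O_{K_\infty}}D'/J$. In particular $E$ is faithfully flat over $D$.

A map from the Fontaine log prism to an object over $B$ consists of a map of prisms and a lift $Ym$ of $\pi$ with $\alpha(Ym)=u$ and $\delta(Y)=0$. So the coproduct in the log site is $E\ho_DD^{\log}$, which covers $B$.

Now take $B=\ainf$ and $b=u$. Then $D/I=\oc\{X\}$ and $D^{\log}/I=\oc\{X/\pi\}$, by \cite[Prop.~5.7]{Tia} or \cite[\S2.3]{GMW}. Also $\oc\ho_{\mathcal O_{K_\infty}}D'/I=S\{X\}$. The remaining claims follow.
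\end{proof}

\subsection{The isotropy group}
Thus $(\oc,A^\ast)$ is a Hopf algebroid. The corresponding groupoid is transitive, because $S\to A^\ast$ is faithfully flat. Its isotropy group has the Hopf algebra $H^\ast=A^\ast\ho_S\oc$.

\begin{prop}\label{prop:iso}
There is an isomorphism $H^\ast\simeq\Gamma(\omega^\ast)$ onto the completed divided power algebra, functorial in $K$ for $\ast=\emptyset$. The image of $t(\xi)/s(\xi)$ is $1+e$, and the comultiplication is
\begin{equation}\label{eq:comult}
\Delta(x)=x\otimes1+(1+e)\otimes x\qquad(x\in\omega^\ast).
\end{equation}
\end{prop}
\begin{proof}
Let $\ast=\emptyset$. The kernel of $\sigma:\fA^1\to\ainf$ is a $\delta$-ideal, and it surjects onto the augmentation ideal $H^+$ of $H$. For $x$ in this kernel, the image of $\varphi(x)$ in $A$ lies in $S$ by (c), and it is killed by $\sigma$. So $x^p=-p\delta(x)$ in $H$. As $H$ is $p$-torsion-free, $H^+$ has divided powers. By (b) we have $\Fil_1H\cap H^+=\omega$. The resulting map $\Gamma(\omega)\to H$ is an isomorphism on graded pieces, hence an isomorphism.

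By (c), $t(\xi)/s(\xi)$ lies in $\Fil_1$, so its image is $1+e'$ with $e'\in\omega$. Replace $R$ by $\Z_p$, keeping $C$ fixed. Then $\fA^1=(\ainf\ho\ainf)\{t(\xi)/s(\xi)\}_\delta^\wedge$, and $e'$ generates $\gr_1H=\oc e$ by \cite[Ex.~7.9]{BS22}. By functoriality, $e'$ and $e$ therefore differ by a unit that is independent of $K$. We rescale the isomorphism so that $e'=e$.

Consider the cosimplicial module $E^n=\cN^1(R^n)\ho_{R^n}\oc$. By (b) and (c), $E^n$ is an extension of $(\omega\{1\})^{\oplus n}$ by $\oc\{1\}$. On $(\omega\{1\})^{\oplus2}$ the two degeneracies are $(x_1,x_2)\mapsto x_2$ and $(x_1,x_2)\mapsto x_1+x_2$. So they are jointly injective on $E^2$. For $x\in\omega$, the element $y=x\,s(\xi)$ of $E^1$ is killed by $\sigma$. Hence both degeneracies kill $y_{02}-y_{01}-y_{12}$, where subscripts indicate vertices. So this element is zero. Dividing by $\xi$ at vertex $0$ gives \eqref{eq:comult}.

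Let $\ast=\log$. By (c), $X\in\Fil_1$, so $X$ defines an element of $\omega$. It dies in $\omega_{K_\infty}$, because $s(u)=t(u)$ for $K_\infty$. The transitivity triangle gives an exact sequence $0\to\oc\to\omega\to\omega_{K_\infty}\to0$. Since $H$ is faithfully flat over $\oc\{X\}$, we have $X\notin\fm_C\omega$. So $X$ generates the kernel, and $\omega/\oc X$ is flat. Therefore $\omega$ is a filtered colimit of finite free modules having $X$ as a basis vector. It follows that $H^{\log}=\Gamma(\omega)\ho_{\oc\{X\}}\oc\{X/\pi\}=\Gamma(\omega^{\log})$. Formula \eqref{eq:comult} extends by linearity.
\end{proof}

\subsection{Crystals and stratifications}
\begin{construction}\label{cons:strat}
Vector bundles satisfy $p$-completely flat descent, also after inverting $p$ \cite{Mat}; compare \cite[Prop.~2.7]{BS23}. So a crystal is the same as a stratification on the \v Cech nerve, and the \v Cech--Alexander complex computes its cohomology.

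Choose a basis of the value of the crystal on the Fontaine (log) prism. The stratification is then a matrix $Q$ in $\GL_d(A^\ast)$, or in $\GL_d(A^\ast[1/p])$ for a rational crystal, such that
\[
Q_{02}=Q_{01}Q_{12},\qquad\sigma(Q)=1.
\]
A change of basis replaces $Q$ by $s(P)^{-1}Q\,t(P)$. If $U(g)$ is the matrix of $g\in G$ in the chosen basis, then
\begin{equation}\label{eq:Q}
g(Q)=Q\cdot t(U(g)),\qquad\text{and hence}\qquad U(g)=\sigma(gQ).
\end{equation}
We write $\overline Q$ for the image of $Q$ over $H^\ast[1/p]$. It satisfies $\Delta\overline Q=(\overline Q\otimes1)(1\otimes\overline Q)$.
\end{construction}

\section{Frobenius descent and Galois cohomology}\label{sec:frob}

The goal of this section is Theorem \ref{thm:key}, an estimate for the Galois cohomology of $A$. Here $\ast=\emptyset$. We rely on the following result, which is proved in \S\ref{sec:nyg}.

\begin{thm}\label{thm:nyg}
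Let $F^j\subset A^\bullet/p$ be the image of $N^j$.
\begin{enumerate}
\item For $j\ge0$, Frobenius induces $\Tot(\cN^j/p)\simeq\tau^{\le j}\Tot(A^\bullet\{j\}/p)$.
\item For $j\ge p$ and $i\in\Z$, we have $\Tot(F^j\{i\})\in D^{\ge j-p}$.
\end{enumerate}
\end{thm}

\subsection{One Frobenius step}
\begin{construction}\label{cons:level}
Put $B_m=\fA^\bullet/\varphi^m(I)$, so that $B_0=A^\bullet$. Identify $\ainf/\varphi^m(\xi)$ with $\oc$ through $\theta\varphi^{-m}$. Then $B_m^n$ is flat over $\oc$, and $\varphi:B_m\to B_{m+1}$ is $\oc$-linear. The cosimplicial ideal $I_m=I\varphi(I)\cdots\varphi^{m-1}(I)$ of $B_m$ is generated by
\[
\rho_m=\rho/(\zeta_{p^{m+1}}-1).
\]
The valuations $v(\rho_m)$ increase to $v(\rho)$. Since $\theta(\varphi^{m+1}\xi)=p$, the image of the Nygaard filtration in $B_m$ has graded pieces $\cN^j/p$, and $B_{m+1}/I=A^\bullet/p$.

A \emph{crystal of level $m$} is a cosimplicial $B_m$-module $M$ with flat complete terms, whose transition maps become isomorphisms after base change. Put $M^+=M\ho_{B_m,\varphi}B_{m+1}$. By flat descent, $M/N^1M=T_M\otimes_{R/p}R^\bullet/p$ for a flat $R/p$-module $T_M$. Hence $M^+/I=T_M\otimes_{R/p}A^\bullet/p$.

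Call $M$ \emph{good} if $M/(p,I)$ has an exhaustive increasing filtration whose graded pieces have the form $T\otimes_{R/p}A^\bullet\{i\}/p$, with $T$ flat over $R/p$. Then $M^+$ is always good. Twisting by an ideal $\varphi^b(I)$ preserves goodness, because this ideal equals $I^{p^b}$ modulo $p$.
\end{construction}

\begin{prop}\label{prop:step}
Let $M$ be good. Then $H^0(M)=H^0(M^+)$. For $n\ge1$ there is an isomorphism, functorial in $M$,
\[
H^n(M)\simeq\mathrm{Im}\bigl(H^n(I^nM^+)\to H^n(I^{n-1}M^+)\bigr).
\]
\end{prop}
\begin{proof}
We first show that $\mathrm R\varprojlim_j\Tot(N^jM)=0$. This complex is derived $p$-complete, so we may work modulo $p$. There $N^jM/p=(N^j/p)\otimes_{\fA/p}M/p$. As $\xi$ is a non-zero-divisor on $N^j/p$, we can use the finite $I$-adic filtration of $M/p$ to reduce to its graded pieces $M'$. These are flat over $A^\bullet/p$, and they have filtrations as in the definition of goodness.

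Modulo $p$, the ideal $I$ is generated by the $p$-th power of $\varphi^{-1}(\xi)\in N^1$. This element is a non-zero-divisor on $\bigoplus_j\cN^j/p$. So $F^j=(N^j/p)/I(N^{j-p}/p)$, and the towers $N^j/(p,I)N^j$ and $F^j$ are pro-isomorphic. By Theorem \ref{thm:nyg}(2) and the filtration on $M'$, we have $\Tot(F^j\otimes M')\in D^{\ge j-p}$. The derived limit therefore vanishes.

Also $\mathrm R\varprojlim_j\Tot(I^jM^+)=0$, since $M^+$ is $I$-adically complete. Let $\Phi^j$ be the fibre of $\varphi:\Tot(N^jM)\to\Tot(I^jM^+)$. On $j$-th graded pieces, this map is obtained by tensoring $\cN^j/p\to A^\bullet\{j\}/p$ with $T_M$. By Theorem \ref{thm:nyg}(1), $\gr^j\Phi\in D^{\ge j+2}$. As $\Phi$ is complete, $\Phi^j\in D^{\ge j+2}$. Hence
\[
H^n(N^nM)\simeq H^n(I^nM^+),\qquad H^n(N^{n-1}M)\hookrightarrow H^n(I^{n-1}M^+).
\]
Theorem \ref{thm:nyg}(1) also gives $\Tot(M/N^jM)\in D^{\le j-1}$. So $H^n(N^{n-1}M)=H^n(M)$, and $H^n(N^nM)$ surjects onto this group. The proposition follows.
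\end{proof}

\subsection{Galois cohomology of the period ring}
Let $\cP^n=A^{n+1}=A\ho_{t,\oc}A^n$, with cosimplicial structure given by the last $n+1$ vertices. This is a crystal of level $0$. The extra degeneracy shows that $\Tot\cP\simeq s(\oc)$. Moreover $\cP^n$ is the Hodge--Tate cohomology of $\oc\ho_RA^n$ relative to $\fA^n$. Its conjugate filtration has graded pieces $\Gamma^a(T_p\Omega_{\oc/R})\ho_RA^n\{-a\}$, so $\cP$ is good. Put $\cP_0=\cP$ and $\cP_{m+1}=\cP_m^+$. We regard these as $\oc$-modules through $t$.

\begin{lem}\label{lem:finite}
We have $H^0(\cP_m)=s(\oc)$. For $n\ge1$, every cocycle in $\rho_m^n\cP_m^n$ is the coboundary of an element of $\rho_m^{n-1}\cP_m^{n-1}$.
\end{lem}
\begin{proof}
The first claim follows from Proposition \ref{prop:step}. The second says that $H^n(I_m^n\cP_m)\to H^n(I_m^{n-1}\cP_m)$ is zero. This is clear for $m=0$. For the inductive step, apply Proposition \ref{prop:step} to the inclusion $I_m^n\cP_m\subset I_m^{n-1}\cP_m$, and use $I_{m+1}=I\varphi(I_m)$.
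\end{proof}

Let $\cC^n=C(G^n,A)$ be the continuous cochains, again an $\oc$-module through $t$. Let $\cP_\infty$ be the $p$-completed colimit of the $\cP_m$.

\begin{lem}\label{lem:perf}
There is an injective map of complexes $\cP_\infty\to\cC^\bullet$ whose image contains $\fm_C\,\cC^\bullet$.
\end{lem}
\begin{proof}
The completed colimit $B^n_\infty$ of the $B_m^n$ is $p$-torsion-free, and it is the perfectoidization of $R^n$ \cite[Cor.~7.3]{BS22}. Map it to $C(G^n,\oc)$ by letting vertex $i$ act through $g_1\cdots g_i$.

Let $T$ be a perfectoid Tate $C$-algebra. Continuous $C$-algebra maps from $B_\infty^n[1/p]$ to $T$ are the same as $n$-tuples of $K$-algebra maps $\overline K\to T$. The same holds for $C(G^n,C)$, since $C\otimes_K\overline K^{\otimes n}$ is the ring of locally constant functions on $G^n$. So these two perfectoid Tate rings agree. By \cite[Lem.~3.21]{BMS1}, $B^n_\infty$ contains $\fm_C$ times the power-bounded elements. Now apply $A\ho_{t,\oc}(-)$, which is exact.
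\end{proof}

\begin{thm}\label{thm:key}
Let $0\ne c\in R$, and let $x\in\rho^n\fm_C\,\cC^n$ satisfy $dx\in c\rho^{n+1}\fm_C\,\cC^{n+1}$. If $n\ge1$, then for every $m$ we can write
\[
x=dy+cz,\qquad y\in\rho_m^{n-1}\cC^{n-1},\quad z\in\rho_m^n\cC^n.
\]
If $n=0$, then $x\in s(\oc)+cA$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:perf}, $x\in\rho^n\cP_\infty^n$ and $dx\in c\rho^{n+1}\cP_\infty^{n+1}$. It suffices to treat large $m$, and we may change $x$ by a multiple of a high power of $p$. So we may assume that $x\in\rho^n\cP_m^n$. After enlarging $m$, we may also assume that $dx=cw$ with $w\in\rho^{n+1}\cP^{n+1}_m$.

As $c\in R$ commutes with $d$, the element $w$ is a cocycle. Lemma \ref{lem:finite} gives $w=dz$ with $z\in\rho_m^n\cP_m^n$. Apply Lemma \ref{lem:finite} again, to the cocycle $x-cz$.
\end{proof}

\begin{cor}\label{cor:acyc}
\begin{enumerate}
\item For every flat $\oc$-module $T$, we have $\RG(G,T\ho_sA)[1/p]=T[1/p]$.
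\item Let $f\in A$ with $\sigma(f)=0$, and let $N\ge0$. Then $f\in p^NA_L$ for every sufficiently large finite extension $L/K$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $x\in A^G$. The theorem gives $px\in s(\oc)+p^NA$ for all $N$. Applying $\sigma$, we get $x=s(\sigma x)$. Now let $x$ be an $n$-cocycle with $n\ge1$. The theorem gives $p^{n+1}x=dy+p^{n+2}z$, and $z$ is again a cocycle. Iterating, we see that $p^{n+1}x$ is a coboundary. So each cohomology group of the cone of $s:\oc\to\cC^\bullet$ is killed by a power of $p$. This property survives $T\ho_s(-)$.

(2) By continuity, $gf\equiv f\bmod p^{N+2}$ for all $g\in G_L$ once $L$ is large. The theorem for $L$, with $x=pf$ and $c=p^{N+1}$, gives $pf\in s(\oc)+p^{N+1}A_L$. Now apply $\sigma$.
\end{proof}

\section{Integral crystals and small representations}\label{sec:small}

We now turn the estimates of \S\ref{sec:frob} into statements about representations. The first lemma assumes the property
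\begin{equation}\label{eq:inv}
(T\ho_sA^\ast)^G[1/p]=T[1/p]\quad\text{for all flat $\oc$-modules }T.
\end{equation}
For $\ast=\emptyset$ this is part of Corollary \ref{cor:acyc}. For $\ast=\log$ it will be proved in Lemma \ref{lem:desc}.

\begin{lem}\label{lem:crit}
Assume \eqref{eq:inv}. Evaluation on the Fontaine (log) prism is fully faithful, both integrally and rationally. A representation with cocycle $U$ lies in the image if and only if the equation $gQ=Q\,t(U(g))$ has a solution in $\GL_d(A^\ast)$, respectively in $\GL_d(A^\ast[1/p])$.
\end{lem}
\begin{proof}
Let $F$ be the matrix of an equivariant map between the values of two crystals $Q$ and $Q'$. By \eqref{eq:Q}, the matrix $Q't(F)Q^{-1}$ is $G$-invariant. So it has entries in $s(C)$, and applying $\sigma$ shows that it equals $s(F)$. Thus $F$ is a map of stratifications.

Given a solution $Q$, replace it by $s(\sigma Q)^{-1}Q$, so that $\sigma(Q)=1$. The matrix $Q_{01}Q_{12}Q_{02}^{-1}$ is invariant for the action of $G$ through vertex $2$. By \eqref{eq:inv} with $T=A^\ast$, it comes from the vertices $0$ and $1$. The degeneracy that merges vertices $1$ and $2$ then shows that it equals $1$. So $Q$ is a stratification, and $\sigma(gQ)=U(g)$.
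\end{proof}

\begin{prop}\label{prop:small}
Let $0\neq c\in\fm_K$, and let $U:G\to\GL_d(\oc)$ be a continuous cocycle with $U\equiv1\bmod\rho c\,\fm_C$. Then $U$ comes from a crystal with $Q\equiv1\bmod c$.
\end{prop}
\begin{proof}
Put $\gamma=v(c)$. For a continuous cocycle $U$ with values in $\GL_d(A)$, let $\ell(U)$ be the supremum of the $v(a)$, for $a\in\oc$ with $U\equiv1\bmod t(\rho a)$. As $G$ is compact, the given cocycle has $\ell(U)>\gamma$.

Suppose that $i,j\ge1$ satisfy $i\gamma<\ell(U)$ and $(i+j)\gamma<2\ell(U)$. Put $x=(U-1)/c^i$. The cocycle relation gives $dx(g,h)=-c^ix(g)\cdot g(x(h))$. So the entries of $x$ lie in $\rho\fm_C\cC^1$, and those of $dx$ lie in $c^j\rho^2\fm_C\cC^2$. Theorem \ref{thm:key} gives $x=dy+c^jz$, with $y\in M_d(A)$ and $z\equiv0\bmod\rho_m$. For $P=1-c^iy$ we find
\[
U\cdot gP-P=c^{i+j}z-c^i(U-1)\,gy.
\]
Hence the cocycle $U'=P^{-1}U\,gP$ satisfies
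\[
\ell(U')\ge\min\{(i+j)\gamma,\ i\gamma+\ell(U)\}-\delta,
\]
where $\delta>0$ can be made as small as we like by increasing $m$.

Applying this with $(i,j)=(1,1)$ and then with $(1,2)$, we reach $\ell>2\gamma$. If $\ell>i\gamma$ with $i\ge2$, the choice $j=i$ gives $\ell>(i+1)\gamma$. So the product of the successive matrices $P$ converges. Its limit $P_\infty\equiv1\bmod c$ trivializes $t(U)$. Apply Lemma \ref{lem:crit} to $P_\infty^{-1}$.
\end{proof}

\begin{prop}\label{prop:conv}
If a crystal has $Q\equiv1\bmod c$ with $0\ne c\in\fm_K$, then its representation is trivial modulo $c\rho_m$ for every $m$.
\end{prop}
\begin{proof}
We show by induction on $m$ that, in a suitable basis, the image of $Q$ in $\GL_d(B_m^1)$ is congruent to $1$ modulo $\mathfrak a=cI_m$. This suffices, because $U$ is the image of $Q$ under $B_m^1\to C(G,\oc)$.

Put $\mathfrak b_i=\mathfrak aN^1+c^i\mathfrak a$. Then $\mathfrak b_0=\mathfrak a$, $\mathfrak a\mathfrak b_i\subset\mathfrak b_{i+1}$, and $\mathfrak b_i=\mathfrak aN^1$ for large $i$. By flat descent, $\mathfrak a/\mathfrak aN^1=T\otimes_RR^\bullet$ for an $R/p$-module $T$. On it, $c\in B_m$ acts as $c^{p^{m+1}}\in R/p$. So each $\mathfrak b_i/\mathfrak b_{i+1}$ also has the form $T'\otimes_RR^\bullet$, and its $H^1$ vanishes.

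If $Q\equiv1\bmod\mathfrak b_i$, then $Q-1$ is an additive cocycle modulo $\mathfrak b_{i+1}$. A change of basis over $B^0_m=\oc$ therefore makes $Q\equiv1\bmod\mathfrak b_{i+1}$. After finitely many steps, $Q\equiv1\bmod\mathfrak aN^1$. Finally, $\varphi(\mathfrak aN^1)\subset cI_{m+1}$.
\end{proof}

\section{Sen theory and nearly Hodge--Tate representations}\label{sec:sen}

In this section we read off the Sen operator from the isotropy group, and then prove Theorems \ref{thm:main} and \ref{thm:int}.

\subsection{The Sen operator}
\begin{lem}\label{lem:series}
Let $L/K$ be finite, and let $\overline Q=\sum_nQ_n\in M_d(H_L[1/p])$, with $Q_n$ homogeneous of degree $n$. Suppose that $Q_0=1$ and $\Delta\overline Q=(\overline Q\otimes1)(1\otimes\overline Q)$. Put $\Theta=Q_1\in M_d(V_K)$.
\begin{enumerate}
\item Under the natural embedding $\Gamma^n(\omega_L)\to\omega_L^{\ho n}$, we have
\begin{equation}\label{eq:Qn}
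Q_n=(\Theta-(n-1)e)\otimes\cdots\otimes(\Theta-e)\otimes\Theta,
\end{equation}
where the matrices are multiplied in this order.
\item The matrix $\Theta$ is conjugate under $\GL_d(C)$ to a triangular matrix. If $e\neq0$, its diagonal entries $\lambda_1,\dots,\lambda_d$ lie in $Ce$.
\item Suppose that $\omega^\ast\subset\omega_L$. Then $\overline Q$ has entries in $H^\ast[1/p]$ if and only if every $\lambda_i$ lies in $\Z e+\fm_C\omega^\ast$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\partial:\Gamma^{n+1}\to\Gamma^1\ho\Gamma^n$ be the usual derivation. For finite free modules it is split injective. So for flat modules it is universally injective, hence isometric. By \eqref{eq:comult}, the part of bidegree $(1,n)$ of the equation for $\overline Q$ reads $\partial Q_{n+1}+ne\otimes Q_n=\Theta\otimes Q_n$. Now iterate.

(2) We use that the algebraic tensor product of Banach spaces embeds in the completed one, and that $\|x\otimes y\|=\|x\|\|y\|$ \cite[Prop.~17.4]{Sch}. Let $V'$ be the span of $e$ and the entries of $\Theta$. For a linear form $a$ on $V'$, put $\Theta_a=a(\Theta)$. The tensor $Q_2$ is symmetric, which means that
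\[
[\Theta_a,\Theta_b]=a(e)\Theta_b-b(e)\Theta_a.
\]
So the $\Theta_a$ span a solvable Lie algebra, and Lie's theorem applies. On the diagonal, the relation says that $e\otimes\lambda_i$ is symmetric. The $\lambda_i$ are determined by $\Theta$, through the factorization of $\det(T-\Theta)$ over the symmetric algebra of $V'$.

(3) Take $\Theta$ triangular, and use the norm defined by $\omega^\ast$. By the isometry in (1), $\overline Q$ has entries in $H^\ast[1/p]$ exactly when the tensors \eqref{eq:Qn} tend to $0$. Their diagonal entries have norm $\prod_{j<n}\|\lambda_i-je\|$. So convergence forces $\|\lambda_i-je\|<1$ for some $j$.

Conversely, suppose that this holds for every $i$. Since $\|e\|\le1$, there is $r<1$ such that $\|\lambda_i-je\|\le1$ for all $j$, and $\|\lambda_i-je\|\le r$ for all $j$ in one residue class modulo $p$. Conjugate by a diagonal matrix so that the off-diagonal entries of $\Theta$ have norm at most $r$. Then any $p$ consecutive factors of \eqref{eq:Qn} have product of norm at most $r$.
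\end{proof}

\begin{construction}\label{cons:sen}
Let $W\in\Rep_{G}(C)$, with cocycle $U$ in some basis. By continuity, $U\equiv1\bmod p^3$ on $G_L$ for some finite Galois extension $L/K$. By Proposition \ref{prop:small}, $W|_{G_L}$ comes from a rational crystal $Q_L$ on $\mathcal O_L$. Define
\[
\Theta_W\in\mathrm{End}_C(W)\otimes V_L=\mathrm{End}_C(W)\otimes V_K
\]
to be the degree one part of $\overline Q_L$. By Lemma \ref{lem:crit} and the functoriality in Proposition \ref{prop:iso}, it does not depend on $L$ or on the basis. The Sen weights of $W$ are the $\lambda_i$ of Lemma \ref{lem:series}.
\end{construction}

\begin{lem}\label{lem:sen}
If $K$ is a $p$-adic field, then $\Theta_W=\phi\otimes e$, where $\phi$ is the classical Sen operator.
\end{lem}
\begin{proof}
By \cite{Sen}, for large $L\ni\zeta_p$ there is a basis in which $g\in G_L$ acts by $\exp(\phi\log\chi(g))$, with $\phi\in M_d(L)$. Here $\chi$ is the cyclotomic character. The element $\tau=t(\xi)/s(\xi)$ satisfies $g\tau=\chi(g)\tau$ for $g\in G_L$. By Corollary \ref{cor:acyc}(2), we may enlarge $L$ so that $\tau$ is as close to $1$ in $A_L$ as we wish. Then $Q_L=\exp(\phi\log\tau)$ converges, solves \eqref{eq:Q}, and has $\sigma(Q_L)=1$. So $\overline Q_L=\exp(\phi\log(1+e))$, whose degree one part is $\phi\otimes e$.
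\end{proof}

\subsection{Descent from a finite extension}
\begin{lem}\label{lem:desc}
Let $L/K$ be a sufficiently large finite Galois extension, and put $A'=A^\ast\ho_SS_L$.
\begin{enumerate}
\item The map $A\to A_L$ extends to a $G_L$-equivariant map of Hopf algebroids $f:A^\ast\to A_L$, which induces an inclusion $\omega^\ast\subset\omega_L$.
\item There is an idempotent $\iota\in S[1/p]$ with $A'[1/p]=\iota A^\ast[1/p]$. It is fixed by $G_L$, and its translates under $G/G_L$ are orthogonal with sum $1$.
\item For every flat $\oc$-module $T$, the map $T\ho_sA'\to T\ho_sA_L$ is injective. Moreover, \eqref{eq:inv} holds.
\item Let $Q_L$ be a rational crystal on $\mathcal O_L$ such that $\overline Q_L$ has entries in $H^\ast[1/p]$. Then $Q_L\in\GL_d(A'[1/p])$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Only $\ast=\log$ needs an argument. By Corollary \ref{cor:acyc}(2), $X\in p^2A_L$ for large $L$. Then $X/\pi$ has divided powers in $A_L$, and Lemma \ref{lem:log} gives the extension. The compatibilities follow from the density statement in that lemma.

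(2) Take for $\iota$ the idempotent of the diagonal in $L\otimes_KL$. The kernel of $\mathcal O_L\otimes_R\mathcal O_L\to\mathcal O_L$ contains $p^N(1-\iota)$ and is killed by $p^N\iota$, for some $N$. This gives $A'[1/p]=\iota A^\ast[1/p]$. The rest is Galois theory.

(3) In a groupoid, two arrows with the same source and target differ by a unique loop. Applying this to the universal arrow over $A_L$ and to its image under $f$, we get compatible isomorphisms
\begin{equation}\label{eq:tors}
A_L\ho_{S_L}A'\simeq A_L\ho_sH^\ast,\qquad A_L\ho_{S_L}A_L\simeq A_L\ho_sH_L.
\end{equation}
For any flat $\oc$-module $T'$, the map $T'\ho H^\ast\to T'\ho H_L$ is injective. Indeed, in each degree it is an isogeny of torsion-free modules. Since $S_L\to A_L$ is faithfully flat, the first claim follows.

By (2), a $G$-invariant element of $(T\ho_sA^\ast)[1/p]$ is determined by its $\iota$-component. That component lies in $T[1/p]$, by the first claim and Corollary \ref{cor:acyc}(1) for $L$. This proves \eqref{eq:inv}.

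(4) Under \eqref{eq:tors}, the matrix $1\otimes Q_L$ becomes the product of $\overline Q_L$ and $Q_L$. So it has entries in $(A_L\ho_{S_L}A')[1/p]$. Its two pullbacks to $(A_L\ho_{S_L}A_L\ho_{S_L}A')[1/p]$ agree after applying $f$ to the last factor. That map is injective, as in (3). By faithfully flat descent, $Q_L$ has entries in $A'[1/p]$. The same argument applies to $Q_L^{-1}$, since the antipode preserves $H^\ast$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The functor is fully faithful by Lemmas \ref{lem:crit} and \ref{lem:desc}(3). It is a tensor functor, and it preserves and reflects exactness, because the Fontaine (log) prism is a cover. Given $W$, choose $L$ as in Construction \ref{cons:sen} and Lemma \ref{lem:desc}.

If $W$ comes from a crystal $Q$, then $Q_L=f(Q)$. So $\overline Q_L$ has entries in $H^\ast[1/p]$, and $W$ is $\ast$-nearly Hodge--Tate by Lemma \ref{lem:series}(3).

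Conversely, let $W$ be $\ast$-nearly Hodge--Tate. By Lemmas \ref{lem:series}(3) and \ref{lem:desc}(4), $Q_L\in\GL_d(\iota A^\ast[1/p])$. It satisfies \eqref{eq:Q} for $g\in G_L$. Hence
\[
Q=\sum_{g\in G/G_L}g(Q_L)\,t(U(g))^{-1}
\]
is well defined. It is invertible by Lemma \ref{lem:desc}(2), and it satisfies $gQ=Q\,t(U(g))$ for all $g\in G$. We conclude by Lemma \ref{lem:crit}.
\end{proof}

\subsection{Comparison of cohomology}
\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $M^\bullet$ be the \v Cech--Alexander complex of $\mathbb M$, so that $M^0=W$. The natural map is $M^\bullet\to C(G^\bullet,W)$.

First let $\ast=\emptyset$. Splitting the vertices into the first $a+1$ and the last $b+1$ gives a map of double complexes
\[
M^{a+1+b}\longrightarrow C(G^b,M^{a+1}),
\]
where $G$ acts through the last vertex. For fixed $a$, both sides resolve $M^a$. On the left this follows from the extra degeneracy, and on the right from Corollary \ref{cor:acyc}(1) with $T=A^a$. So the map is a quasi-isomorphism. For fixed $b$, the extra degeneracy shows that the two sides resolve $M^b$ and $C(G^b,W)$. The claim follows.

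Now let $\ast=\log$. Choose $L$ as in Lemma \ref{lem:desc}, and let $M_L^\bullet$ be the complex of the pullback of $\mathbb M$ along $f$. We have $\RG(G,W)\otimes_KL=\RG(G_L,W)$, and the first case applies to $L$. So it suffices to show that $M^\bullet\otimes_KL\to M_L^\bullet$ is a quasi-isomorphism. As $L$ is discretely valued, it is a direct summand of the Banach space $C$. We may therefore check this after applying $\ho_LC$.

Over $\oc$, each of the two transitive groupoids has an object and is flat-locally equivalent to its isotropy group. So the map becomes the restriction map on comodule cohomology,
\[
\RG(H^{\log},W)\to\RG(H_L,W).
\]
Let $\omega'$ be $\omega^{\log}$ or $\omega_L$, and let $H'=\Gamma(\omega')$. The divided power de Rham complex $H'\ho\wedge^\bullet\omega'$ resolves $\oc$, as one sees by writing $\omega'$ as a filtered colimit of finite free modules. It is equivariant for left translation. By \eqref{eq:comult}, its $j$-th term is coinduced from the invariant forms $(1+e)^{-j}\wedge^j\omega'$. Hence $\RG(H',W)$ is computed by a complex with terms $W\otimes\wedge^j\omega'$, functorially in $\omega'$. As $\omega^{\log}\subset\omega_L$ is an isogeny, the two complexes are isomorphic.
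\end{proof}

\subsection{Lattices}
\begin{prop}\label{prop:lattice}
Suppose that $v$ is not discrete. Then every rational crystal has a basis in which $Q\equiv1\bmod c$ for some $c\in\fm_K$.
\end{prop}
\begin{proof}
Let $W$ be the associated representation. By Lemma \ref{lem:segal} below, $e\in\fm_K\omega$. So the Sen weights lie in $\fm_C\omega$. Triangularize $\Theta_W$ and rescale the basis. Then $e$ and all entries of $\Theta_W$ lie in $c'\omega$, for some $0\ne c'\in\fm_K$. By \eqref{eq:Qn}, the isotropy group preserves the $\oc$-span $\Lambda_0$ of this basis and acts trivially on $\Lambda_0/c'$.

Let $\kappa:W\to W\otimes_tA[1/p]$ be the coaction, which is semilinear for $s$. Put $\Lambda_1=\kappa^{-1}(\Lambda_0\otimes_tA)$. Then $p^N\Lambda_0\subset\Lambda_1\subset\Lambda_0$ for some $N$. By coassociativity and the flatness of $A$, the module $\Lambda_1$ is a subcomodule.

We claim that the isotropy group acts trivially on $\Lambda_1/c'$. Let $h$ be a loop defined over a flat $\oc$-algebra, and let $\gamma$ be the universal arrow out of its base point. An element $w$ lies in the base change of $\Lambda_1$ exactly when $\gamma w$ lies in the base change of $\Lambda_0$. For such $w$,
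\[
\gamma(h-1)w=(\gamma h\gamma^{-1}-1)\gamma w
\]
lies in the base change of $c'\Lambda_0$. This proves the claim.

By descent along $S\to A$, the stratification on $\Lambda_1/c'$ is a descent datum for $R\to\oc$. So $\Lambda_1/c'$ is generated by the set $\Sigma$ of $w\in\Lambda_1$ with $\kappa(w)\equiv w\otimes1\bmod c'$. Fix $\varepsilon\in\fm_K$ with $v(\varepsilon)<v(c')$. Choose $w_1,\dots,w_d\in\Sigma$ whose determinant is within a factor $|\varepsilon|$ of the supremum, and let $\Lambda$ be their span. Cramer's rule gives $\varepsilon\Sigma\subset\Lambda$. Since $\Lambda_1$ is bounded, $\varepsilon\Lambda_1\subset\Lambda$. In the basis $(w_i)$ we thus have $Q\equiv1\bmod c'/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Full faithfulness is Lemma \ref{lem:crit}. Part (1) is Proposition \ref{prop:small}, since $G$ is compact. If $v$ is not discrete, then $\fm_K\fm_C=\fm_C$, and $c\rho_m\in\rho\fm_C$ for large $m$. So Propositions \ref{prop:small} and \ref{prop:conv} give the equivalence in (2). The last assertion follows from this equivalence, Theorem \ref{thm:main} and Proposition \ref{prop:lattice}.
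\end{proof}

\begin{example}\label{ex:sharp}
(1) Let $K$ be the completed maximal tame extension of $\Q_p$, and let $y=p^{1/p}$. The representation $y\oc\subset C$ is trivial modulo $\rho$, hence modulo $\rho\oc$ but not a priori modulo $\rho\fm_C$. If it came from a crystal, then $Q=t(y)/s(y)$ would be a unit of $A$. By faithfully flat descent along $S\to A$ and $R\to\oc$, the ideal $y\oc$ would descend to $R$. This is impossible, as $v(y)\notin v(K^\times)$.

(2) Let $K=\Q_p$, and let $N\in M_2(\Z_p)$ have irreducible characteristic polynomial modulo $p$. Consider the log crystal attached in \cite{GMW} to the endomorphism $pN$. By \cite[Prop.~5.10 and Thm.~8.2]{GMW}, its representation is trivial modulo $p\rho$, and its classical Sen weights are the eigenvalues of $-N$. So it is not nearly Hodge--Tate.
\end{example}

\section{The Nygaard filtration: proof of Theorem \ref{thm:nyg}}\label{sec:nyg}

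The discretely valued case follows from \cite{BM}. In the other case, we prove part (1) by a computation with the cotangent complex, and part (2) by passing to an ultrapower.

\subsection{Recollections and the discrete case}
For any ring $T$, Bhatt and Mathew consider complexes of $T$-modules $\cN^j(T)$ and $\overline\Prism_T\{i\}$. They also define a twisted Nygaard filtration on $\overline\Prism_T\{i\}/p$, which we denote by $F^j\{i\}(T)$. For $T=R$, quasisyntomic descent identifies these with the complexes in Theorem \ref{thm:nyg}. In this subsection, quotients by $p$ are derived. We need three facts.
\begin{enumerate}
\item[(A)] The complex $\cN^j(T)$ lies in $D^{\le j}$. It has a natural finite filtration whose graded pieces are shifts of completed exterior powers of $L_{T/\Z}$ \cite[Rem.~5.5.8]{BLa}.
\item[(B)] There is a class $\vartheta\in H^0(\cN^p(\Z_p)/p)$ such that $\overline\Prism_T\{i\}/p$ is the colimit of the $\cN^{i+ap}(T)/p$ along $\vartheta$. The complex $\gr^jF\{i\}(T)$ is the restriction along Frobenius of the cone of $\vartheta:\cN^{j-p}(T)/p\to\cN^j(T)/p$ \cite[Prop.~2.6, Constr.~3.3]{BM}.
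\item[(C)] Regular noetherian rings are $F$-smooth. That is, the cone of $\cN^j(T)\to\overline\Prism_T\{j\}$ has $p$-complete Tor-amplitude in degrees $\ge j+1$, and the Nygaard filtrations are complete \cite[Def.~4.1, Thm.~4.15]{BM}.
\end{enumerate}
For regular $T$, facts (B) and (C) give $\gr^jF\{i\}(T)\in D^{\ge j-p}$. Completeness then gives
\begin{equation}\label{eq:conn}
F^j\{i\}(T)\in D^{\ge j-p}\qquad(j\ge p).
\end{equation}
So \eqref{eq:conn} holds for fields and for discrete valuation rings. With (A) and (C), this proves Theorem \ref{thm:nyg} when $v$ is discrete.

By (A) and (B), the functor $F^j\{i\}$ commutes with filtered colimits. These facts also give
\begin{equation}\label{eq:bc}
F^j\{i\}(T)\otimes^{\mathbf L}_TT'\simeq F^j\{i\}(T')
\end{equation}
whenever $L_{T'/T}=0$ and the Frobenius square of $T/p\to T'/p$ is a derived pushout; compare \cite[\S3.2]{BM}. Ind-\'etale maps satisfy these conditions. So does the map $T\to T/\fm$, for a valuation ring $T$ whose maximal ideal $\fm$ is idempotent. Indeed, $\fm$ is then flat, and it is generated by the $p$-th powers of its elements.

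\subsection{Step 1: the graded pieces}
From now on $v$ is not discrete.

\begin{lem}\label{lem:segal}
Let $\varpi\in R$ with $0<v(\varpi)\le1/2$. Then $e\in\varpi\omega$, and $\Omega=\Omega_{R/\Z_p}/\varpi$ is flat over $R/\varpi$. For each $i\in\Z$, the cosimplicial module $A^\bullet\{i\}/\varpi$ has an exhaustive increasing filtration whose $a$-th graded piece has total complex $\wedge^a\Omega[-a]$. For $i\ge0$, the $i$-th step of this filtration is $\cN^i/\varpi$.
\end{lem}
\begin{proof}
Choose $w,w'\in\ainf$ with $\theta\varphi(w)=\varpi$ and $\theta\varphi(w')=p/\varpi$. The element $z=ww'-p$ lies in $N^1\ainf$, and it maps to $p$ times a unit in $W(\oc/\fm_C)$. So it generates $N^1\ainf$ \cite[Rem.~3.11]{BMS1}. For two vertices $a$ and $b$ we have
\[
z_a-z_b=(w_a-w_b)w'_a+w_b(w'_a-w'_b),
\]
and the two differences on the right lie in $N^1$. Hence $z$ has a well-defined image in $\cN^1/\varpi$, independent of the vertex. The generator $\varphi(z)$ of $I$ thus trivializes $A^\bullet\{1\}/\varpi$ as a cosimplicial module. In particular $e\in\varpi\omega$.

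By Notation \ref{nota:nerve}(b) and (c), multiplication by $z$ makes $A^\bullet\{i\}/\varpi$ the increasing union of the $\cN^a/\varpi$. The graded pieces are $E^a=\cN^a/(\varpi,z\cN^{a-1})$. It remains to compute $\Tot E^a$.

By \cite[Thm.~13.1]{BS22} and \cite[Thm.~7.2]{BMS2}, $\cN^a(R^n)=\pi_{2a}\mathrm{THH}(R^n;\Z_p)$. The map to Hochschild homology gives natural maps $\cN^a(R^n)\to\Gamma^a(\widehat L_{R^n/\Z_p}[-1])$, and this is an isomorphism for $a=1$. We obtain cosimplicial maps $E^a\to\Gamma^a(E^1)$. They are isomorphisms, because $\mathrm{THH}(R^n;\Z_p)/z=\mathrm{HH}(R^n/\oc;\Z_p)$ relative to any vertex \cite[Thm.~6.7]{BMS2}.

By flat descent for the cotangent complex \cite[Thm.~3.1]{BMS2}, $z$ defines a map $R/\varpi[1]\to L_{R/\Z_p}/\varpi$. Let $L'$ be its cone. We get triangles
\[
L'\otimes_RR^\bullet\to E^1[1]\to L_{R^\bullet/R}/\varpi.
\]
In cosimplicial degree $0$ the middle term vanishes. So $L'\otimes_R\oc=T_p\Omega_{\oc/R}/\varpi$, which is flat over $\oc/\varpi$. Hence $L'$ is a flat $R/\varpi$-module, and it equals $H^0(L')=\Omega$.

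It follows that $E^a[a]=\wedge^a(E^1[1])$ has a finite filtration with graded pieces $\wedge^{a-b}\Omega\otimes_R\wedge^bL_{R^\bullet/R}$. For $b>0$ these have zero total complex, since they become cosimplicially contractible after the faithfully flat base change $R\to\oc$. So $\Tot E^a=\wedge^a\Omega[-a]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nyg}(1)]
By the lemma, $\Tot(\cN^j/\varpi)\in D^{\le j}$ and $\Tot((A^\bullet\{j\}/\cN^j)/\varpi)\in D^{\ge j+1}$. Both modules $\cN^j$ and $A^\bullet\{j\}/\cN^j$ are flat over $R$, and $p$ is a product of elements $\varpi$ as in the lemma. So the same bounds hold modulo $p$.
\end{proof}

\subsection{Step 2: completeness}
Recall that a field is $C_n$ if every form of degree $D$ in more than $D^n$ variables has a nontrivial zero.

Let $R_0$ be a non-discrete rank one valuation ring of mixed characteristic whose fraction field $K_0$ is $C_n$. Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. On the ultrapower $K_0^{\mathcal U}$, put $\tilde v(x)=\lim_{\mathcal U}v(x_l)\in[-\infty,\infty]$. Every real value occurs. Let $\widetilde R=\{\tilde v\ge0\}$. This is a valuation ring, namely the localization of $R_0^{\mathcal U}$ at the elements with $\tilde v=0$. Let $\tilde k$ be its residue field.

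\begin{lem}\label{lem:ultra}
The ring $\widetilde R$ satisfies \eqref{eq:conn}.
\end{lem}
\begin{proof}
Let $b_1,\dots,b_N\in\widetilde R$ have residues that are linearly independent over $\tilde k^p$, and put $q(a)=\sum b_ia_i^p$. Then $\tilde v(q(a))=p\min_i\tilde v(a_i)$ for $a\in\widetilde R^N$. So $q$ has no nontrivial zero. As $K_0^{\mathcal U}$ is again $C_n$, we get $N\le p^n$. We may therefore choose the $b_i$ to lift a basis of $\tilde k$ over $\tilde k^p$.

We claim that $q:\widetilde R^N\to\widetilde R/p$ is surjective. It is additive. Given $x\in\widetilde R$, let $\gamma$ be the supremum of $\min\{1,\tilde v(x-q(a))\}$ over $a\in\widetilde R^N$. The ultrapower is $\aleph_1$-saturated, so the supremum is attained, say at $a$. Suppose that $\gamma<1$. Write $x-q(a)=c^py$ with $y$ a unit, and choose $a'$ with $\tilde v(y-q(a'))>0$. Then $a+ca'$ gives a value larger than $\gamma$. This contradiction proves the claim.

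Thus, through Frobenius, $\widetilde R/p$ is finite free over $\widetilde R/c$, where $\tilde v(c)=1/p$. In particular it is finitely presented over $\widetilde R$. Also $\Omega_{\widetilde R/\Z}/p$ is generated by the $db_i$.

Apply Lemma \ref{lem:segal} to the $p$-completion of $\widetilde R$. The module $\Omega$ is finitely generated and flat over a local ring, so it is finite free. Hence $\overline\Prism_{\widetilde R}\{i\}/p$ and $\cN^j(\widetilde R)/p$ are bounded, with finitely presented cohomology. By (B) and the previous paragraph, the same holds for $F^j\{i\}(\widetilde R)$. Over a valuation ring such a complex is perfect. By \eqref{eq:bc}, its reduction to $\tilde k$ is $F^j\{i\}(\tilde k)$, which lies in $D^{\ge j-p}$. Nakayama's lemma gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nyg}(2)]
We must prove \eqref{eq:conn} for $R$. By \eqref{eq:bc}, we may replace $R$ by its strict henselization. Its fraction field contains $\Q_p^{\mathrm{nr}}$. Since $F=F^j\{i\}$ commutes with filtered colimits, it suffices to treat the valuation ring $R_0$ of a subfield $K_0$ that is finitely generated over $\Q_p^{\mathrm{nr}}$. By the theorems of Lang and Nagata \cite{Lang,Nag}, $\Q_p^{\mathrm{nr}}$ is $C_1$ and $K_0$ is $C_n$ for some $n$. The discrete case is known, so assume that the maximal ideal $\fm_0$ of $R_0$ is idempotent.

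The ring $R_0^{\mathcal U}$ is the filtered colimit of the products $R_0^Y$ for $Y\in\mathcal U$, and each map $R_0\to R_0^Y$ has a retraction. So $H^a(F(R_0))\to H^a(F(R_0^{\mathcal U}))$ is injective.

Let $a<j-p$ and $x\in H^a(F(R_0))$. By \eqref{eq:bc} and Lemma \ref{lem:ultra}, the image of $x$ is killed by an element of $R_0^{\mathcal U}$ with $\tilde v=0$. Such an element divides every element of $\fm_0$. Hence $\fm_0x=0$. As $\fm_0$ is flat and idempotent, it follows that $\fm_0\otimes F(R_0)\in D^{\ge j-p}$. Finally, \eqref{eq:bc} gives a triangle
\[
\fm_0\otimes_{R_0}F(R_0)\to F(R_0)\to F(R_0/\fm_0).
\]
Its last term lies in $D^{\ge j-p}$, because $R_0/\fm_0$ is a field. So the middle term does too.
\end{proof}

\begin{thebibliography}{GMW24}
\bibitem[AHLB]{AHLB1} J.~Ansch\"utz, B.~Heuer, A.-C.~Le Bras, \emph{v-vector bundles on $p$-adic fields and Sen theory via the Hodge--Tate stack}, arXiv:2211.08470.
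\bibitem[BL22a]{BLa} B.~Bhatt, J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.
\bibitem[BL22b]{BLb} B.~Bhatt, J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.
\bibitem[BM23]{BM} B.~Bhatt, A.~Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi 11 (2023).
\bibitem[BMS18]{BMS1} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[BMS19]{BMS2} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).
\bibitem[BS22]{BS22} B.~Bhatt, P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).
\bibitem[BS23]{BS23} B.~Bhatt, P.~Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. 11 (2023).
\bibitem[Bou23]{Bou} T.~Bouis, \emph{Cartier smoothness in prismatic cohomology}, J. Reine Angew. Math. 805 (2023).
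\bibitem[BK25]{BK} T.~Bouis, A.~Kundu, \emph{Beilinson--Lichtenbaum phenomenon for motivic cohomology}, arXiv:2506.09910.
\bibitem[Bri03]{Bri} O.~Brinon, \emph{Une g\'en\'eralisation de la th\'eorie de Sen}, Math. Ann. 327 (2003).
\bibitem[DL23]{DL23} H.~Du, T.~Liu, \emph{A prismatic approach to $(\varphi,\hat G)$-modules and $F$-crystals}, arXiv:2107.12240.
\bibitem[Fal05]{Fal} G.~Faltings, \emph{A $p$-adic Simpson correspondence}, Adv. Math. 198 (2005).
\bibitem[GR03]{GR} O.~Gabber, L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.
\bibitem[GMW23]{GMW} H.~Gao, Y.~Min, Y.~Wang, \emph{Hodge--Tate prismatic crystals and Sen theory}, arXiv:2311.07024.
\bibitem[GMW24]{GMWRH} H.~Gao, Y.~Min, Y.~Wang, \emph{Prismatic crystals and $p$-adic Riemann--Hilbert correspondence}, arXiv:2411.18780.
\bibitem[He22]{He22} T.~He, \emph{Sen operators and Lie algebras arising from Galois representations over $p$-adic varieties}, arXiv:2208.07519.
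\bibitem[He25]{He25} T.~He, \emph{The $p$-adic Galois cohomology of valuation fields}, arXiv:2502.14858.
\bibitem[Kos20]{Kos21} T.~Koshikawa, \emph{Logarithmic prismatic cohomology I}, arXiv:2007.14037.
\bibitem[Lan52]{Lang} S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math. 55 (1952).
\bibitem[LeB09]{LeB} J.~Le Borgne, \emph{Optimisation du th\'eor\`eme d'Ax--Sen--Tate et application \`a un calcul de cohomologie galoisienne $p$-adique}, arXiv:0901.0682.
\bibitem[Mat22]{Mat} A.~Mathew, \emph{Faithfully flat descent of almost perfect complexes in rigid geometry}, J. Pure Appl. Algebra 226 (2022).
\bibitem[MW23]{MW} Y.~Min, Y.~Wang, \emph{Integral $p$-adic non-abelian Hodge theory for small representations}, arXiv:2304.07078.
\bibitem[MT20]{MT} M.~Morrow, T.~Tsuji, \emph{Generalised representations as $q$-connections in integral $p$-adic Hodge theory}, arXiv:2010.04059.
\bibitem[Nag57]{Nag} M.~Nagata, \emph{Note on a paper of Lang concerning quasi algebraic closure}, Mem. Coll. Sci. Univ. Kyoto Ser. A 30 (1957).
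\bibitem[Sch02]{Sch} P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.
\bibitem[Sen80]{Sen} S.~Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. 62 (1980).
\bibitem[Tia23]{Tia} Y.~Tian, \emph{Finiteness and duality for the cohomology of prismatic crystals}, J. Reine Angew. Math. 800 (2023).
\end{thebibliography}

\end{document}
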